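\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\M}{\mathfrak{M}}
\renewcommand{\SS}{\mathfrak{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\title{The gaps between signed harmonic sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\m_N(\tau)$ be the distance from $\tau\in\R$ to the nearest of the sums $\pm1\pm\frac12\pm\cdots\pm\frac1N$, let $H_N$ be the largest of these sums, and let $\log_j$ be the $j$th iterated logarithm. We show that $\m_N(\tau)<\exp\big(-N\log_4N/(\log N\log_2N)\big)$ for every $\tau$ and all large $N$. We also find the optimal bound that is uniform up to a short distance from $\pm H_N$. For $(\log N)^7\le k\le N/(\log N(\log_2N)^{1+\eps})$, the maximum of $\m_N(\tau)$ over $|\tau|\le H_N-2k/N$ equals $\exp\big(-c\,k\log\frac{N}{k\log N}\big)$ with $c\asymp_\eps1$. Moreover $c\to1$ if $k=N^{1-o(1)}$ and $N/(k\log N)$ grows faster than every power of $\log_2N$.
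\end{abstract}

\maketitle

\section{Introduction}

Let $H_N:=1+\frac12+\cdots+\frac1N$. Changing the signs of the terms in all possible ways produces the finite set
\[
\SS_N:=\Big\{\sum_{n=1}^N\frac{s_n}{n}:s_1,\dots,s_N\in\{-1,+1\}\Big\}\subseteq[-H_N,H_N].
\]
We study how finely this set fills the interval, as measured by
\[
\m_N(\tau):=\dist(\tau,\SS_N),\qquad\tau\in\R.
\]

Worley~\cite{Wor} obtained a bound of the shape $\m_N(\tau)<\exp(-C(\log N)^2)$, valid for $|\tau|$ up to a constant multiple of $\log N$. Bettin, Molteni and Sanna~\cite[Theorem~1.1]{BMS} proved such a bound for every fixed $\tau$ and every $C<1/\log4$, by means of a local limit theorem. For $\tau=0$ the exponent was raised to $N^{1/3-\eps}$ by Benatar and Nishry (see Gambini, Tonon and Zaccagnini~\cite[Corollary~15]{GTZ}), and to $c(N/\log N)^{1/3}$ by Klurman, Munsch and Sun~\cite{KMS}.

Stronger bounds are implicit in the literature on Egyptian fractions. For example, Conlon et al.~\cite{CFH} represent rationals whose denominators have no prime power factor above $N^{1-\eps}/2$ as subsums of $H_N$, and the methods of Croot~\cite{Cro} and of Liu and Sawhney~\cite{LS} handle prime powers up to $N/(\log N)^{O(1)}$. As we recall it, Q.~Tang used~\cite{LS} to find a subsum different from $1$ within $\exp(-N/(\log N)^{3+o(1)})$ of $1$; see~\cite[Problem~311]{Blo}.

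The size of $\SS_N$ limits what can be true. For every fixed $r\ge3$ and all large $N$,
\begin{equation}\label{equ:count}
(\log4-o(1))\frac{N}{\log N}\prod_{j=3}^r\log_jN\le\log\#\SS_N\le\frac{N\log_rN}{\log N}\prod_{j=3}^r\log_jN.
\end{equation}
The upper bound is due to Bleicher and Erd\H{o}s~\cite{BE}, and the lower bound, with this constant, to Bettin, Greni\'e, Molteni and Sanna~\cite[Theorem~1]{BGMS}. Both are stated there for the number of distinct subsums of $H_N$, which equals $\#\SS_N$. The Borel--Cantelli lemma, used as in~\cite{BMS}, shows that for almost every $\tau$ and all large $N$
\begin{equation}\label{equ:ae}
\m_N(\tau)>\frac1{N^2\,\#\SS_N}=\exp\Big(-\frac{N(\log_3N)^{1+o(1)}}{\log N}\Big).
\end{equation}
Our first result comes close to this for every $\tau$. Let $K(N)$ be the least positive integer $K$ with $\#\SS_K\ge N$.

\begin{thm}\label{thm:bulk}
As $N\to\infty$, uniformly for $|\tau|\le H_N-(\log N)^{-1/2}$, we have
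\[
\m_N(\tau)<\exp\Big(-(1-o(1))\frac{N}{K(N)}\Big).
\]
In particular, for each fixed $r\ge4$ and all large $N$, every such $\tau$ satisfies
\begin{equation}\label{equ:bulk}
\m_N(\tau)<\exp\Big(-\frac{N}{\log N\,\log_2N}\prod_{j=4}^r\log_jN\Big).
\end{equation}
\end{thm}

The exponents in~\eqref{equ:ae} and~\eqref{equ:bulk} differ by a factor $\log_2N\,(\log_3N)^{1+o(1)}$. We expect that $\log(1/\m_N(\tau))\asymp\log\#\SS_N$ for almost every fixed $\tau$, but we have not been able to prove this.

We can, however, close the gap if the bound is required to hold on a slightly longer interval. Put
\[
\M_N(k):=\max\{\m_N(\tau):|\tau|\le H_N-2k/N\}.
\]
This is the best bound for $\m_N(\tau)$ that is uniform on the stated interval.

\begin{thm}\label{thm:sharp}
Fix $\eps>0$. For all large $N$, uniformly in the range
\begin{equation}\label{equ:range}
(\log N)^7\le k\le\frac{N}{\log N\,(\log_2N)^{1+\eps}},
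\end{equation}
we have
\[
\log\frac1{\M_N(k)}\asymp_\eps k\log\frac{N}{k\log N}.
\]
If moreover $k=N^{1-o(1)}$ and $N/(k\log N)$ grows faster than every power of $\log_2N$, then
\[
\log\frac1{\M_N(k)}\sim k\log\frac{N}{k\log N}.
\]
\end{thm}

For instance, for fixed $a>1$,
\[
\max_{|\tau|\le H_N-(\log N)^{-a}}\m_N(\tau)=\exp\Big(-\Big(\frac{a-1}2+o(1)\Big)\frac{N\log_2N}{(\log N)^a}\Big),
\]
while on $|\tau|\le H_N-N^{-a}$, with $0<a<1$ fixed, the optimal exponent has order $N^{1-a}\log N$. Values of this size are typical near the ends of the interval; see Proposition~\ref{pro:lower}.

Our proofs do not use the characteristic function of the random harmonic sum. We approximate the target by a fraction whose denominator is a product of large primes $p$, and remove each $p$ from the denominator with terms $1/(pm)$. This device is familiar from the work of Croot~\cite{Cro}, Martin~\cite{Mar} and Conlon et al.~\cite{CFH}. It calls for sums of reciprocals $1/m$ in prescribed classes modulo $p$. Our gain comes from asking only for most classes modulo most primes, and letting Brun's pure sieve avoid the missing classes. We show that essentially any $N$ distinct sums of small reciprocals meet this weaker demand, after a negligible number of auxiliary terms are added. Since about $p$ sums are needed, almost nothing is lost when $p=N^{1-o(1)}$. This accounts both for $K(N)$ in Theorem~\ref{thm:bulk} and for the sharp constant in Theorem~\ref{thm:sharp}.

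\subsection*{Notation}
The symbols $O$, $o$, $\ll$, $\gg$, $\asymp$ have their standard meanings, and implied constants are absolute unless a subscript says otherwise. Throughout, $N$ is large in terms of all fixed parameters, $\log_j$ is the $j$th iterate of the natural logarithm, and $p,\ell$ are primes. We write $\|\theta\|$ for the distance from $\theta$ to $\mathbb{Z}$, and $L_y$ for the least common multiple of the positive integers up to $y$. The Prime Number Theorem gives $2^y\le L_y\le3^y$ for large $y$. For a finite set $\cA$ of positive integers let
\[
E(\cA):=\Big\{\sum_{n\in\cA'}\frac1n:\cA'\subseteq\cA\Big\}.
\]
We write $[K]$ for the set of positive integers up to $K$, and $E_K:=E([K])$.

\section{The gaps of $\SS_N$}

The set $\SS_N=H_N-2E_N$ is symmetric about $0$, so
\begin{equation}\label{equ:subsums}
\m_N(\tau)=2\dist(x,E_N),\qquad x:=\tfrac12(H_N-|\tau|).
\end{equation}
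We first reduce the approximation of $x$ to a question about residue classes.

Let $K\ge1$, $z\ge2$ and $\mu>0$. Let $\mathcal{M}(K,z)$ be the set of $m\in[K]$ such that every odd prime power dividing $m$ is at most $z$. Thus $\mathcal{M}(K,K)=[K]$. We call a prime $p>z$ \emph{$(K,z,\mu)$-good} if the rationals in $E(\mathcal{M}(K,z))\cap[0,\mu]$ occupy at least $(1-1/\log N)p$ residue classes modulo $p$.

\begin{thm}\label{thm:transfer}
Let $\cP$ be a set of $\nu$ primes in $(z,N/K]$, all $(K,z,\mu)$-good, with $\sum_{p\in\cP}1/p\le1/4$. Put $Q:=\prod_{p\in\cP}p$, and suppose that
\[
\delta:=\frac{N^{12}e^{24\nu}}{Q}\le\frac1N,\qquad x_0:=\mu\sum_{p\in\cP}\frac1p+\frac{2z^2}{N}\le\frac12.
\]
Then $\dist(x,E_N)\le\delta$ for every $x\in[x_0,H_N/2]$.
\end{thm}

\begin{proof}
For each odd prime $\ell\le z$ let $w_\ell$ be the largest power of $\ell$ not exceeding $z$. Call $n\le N$ \emph{reserved} if it has one of the forms
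\[
pm\quad(p\in\cP,\ m\in\mathcal{M}(K,z)),\qquad 2^iw_\ell,\qquad2^i\qquad(i\ge0).
\]
No integer arises twice in this list. The reciprocals of the reserved integers add up to at most $H_N/4+O(\log_2N)$, so those of the other integers in $[N]$ add up to more than $H_N/2$. If $x>1$, we subtract the latter one at a time until the remainder lies in $(1/2,1]$. Hence it suffices to approximate every $x\in[x_0,1]$ using reserved denominators only.

We look for an integer $a$, slightly below $xQ$, such that for every $p\in\cP$ there exists
\begin{equation}\label{equ:up}
u_p\in E(\mathcal{M}(K,z))\cap[0,\mu]\quad\text{with}\quad u_p\equiv\frac{a}{Q/p}\pmod p.
\end{equation}
This forbids to $a$ a proportion $\eta_p\le\eta:=1/\log N$ of the classes modulo $p$. Let $r$ be the least even integer with $r\ge8\eta\nu+2$, and let $\sigma_i$ be the $i$th elementary symmetric function of the $\eta_p$. By the Bonferroni inequalities and the Chinese Remainder Theorem, among any $T$ consecutive integers at least
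\[
T\sum_{i<r}(-1)^i\sigma_i-\sum_{i<r}(\nu N)^i
\]
avoid all the forbidden classes. The second sum is at most $N^{2r}$. For the first, the Bonferroni inequalities and $\sigma_r\le(e\eta\nu/r)^r\le e^{-r}$ give
\[
\sum_{i<r}(-1)^i\sigma_i\ge\prod_{p\in\cP}(1-\eta_p)-\sigma_r\ge e^{-r/4}-e^{-r}\ge e^{-r}.
\]
The count is therefore positive for $T=N^{3r}\le N^{12}e^{24\nu}$. So some integer $a$ satisfies~\eqref{equ:up} and $x-\delta\le a/Q\le x$.

It remains to represent
\[
v:=\frac aQ-\sum_{p\in\cP}\frac{u_p}{p}
\]
using the denominators $2^iw_\ell$ and $2^i$. We have $z^2/N\le v\le1$. By~\eqref{equ:up}, the odd part of the denominator of $v$ divides $\prod_\ell w_\ell$. The power of $2$ in that denominator is at most $N$.

For each odd prime $\ell\le z$, choose $f_\ell$ with $N/2<2^{f_\ell}w_\ell\le N$. Then choose an integer $0\le c_\ell<w_\ell$ such that $v-c_\ell/(2^{f_\ell}w_\ell)$ has denominator prime to $\ell$. Since $z^2\le N$, we have $c_\ell<N/w_\ell<2^{f_\ell+1}$. The binary expansion of $c_\ell$ thus writes $c_\ell/(2^{f_\ell}w_\ell)$ as a sum of distinct fractions $1/(2^iw_\ell)$ with $0\le i\le f_\ell$. There are at most $z/2$ primes $\ell$, and each contributes at most $2z/N$. Hence
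\[
v-\sum_\ell\frac{c_\ell}{2^{f_\ell}w_\ell}
\]
lies in $[0,1]$, and its denominator is a power of $2$ not exceeding $N$. Its binary expansion completes the representation of $a/Q$.
\end{proof}

We shall always have $\cP\subseteq(P/\log N,P]$, where $P:=N/K\ge N^{1/4}$. Then $\sum_{p\in\cP}1/p\ll\log_2N/\log N$ by Mertens' theorem, and the hypothesis on this sum holds. Good primes are supplied by the next two lemmas, which are proved in Section~\ref{sec:good}.

\begin{lem}\label{lem:good}
Let $\log N\,(\log_2N)^{3/4}\le K\le N^{1/10}$ and $P:=N/K$. There exist a set $\cB\subseteq[K]$ of composite integers and a positive number
\[
\rho\ll1+\frac{\log N}{\log K\,\log_2N}
\]
with the following property. Suppose that $E([K]\setminus\cB)\cap[0,\mu]$ contains at least $N$ rationals with denominators at most $\exp((\log N)^3)$. Then all but $O(P/(\log N)^2)$ primes in $(\sqrt N,P]$ are $(K,K,\mu+\rho/K)$-good. Furthermore, $\#\cB\ll\log N/\sqrt{\log_2N}$ if $K\le(\log N)^2$.
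\end{lem}

\begin{lem}\label{lem:smooth}
Let $K:=N^{3/4}$ and $P:=N^{1/4}$. Every prime in $(P/2,P]$ is $(K,(\log N)^3,32/K)$-good.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:bulk}]
From~\eqref{equ:count} we get $K(N)=\log N\,(\log_2N)^{1+o(1)}$. Fix $\eps>0$, put $K:=(1+\eps)K(N)$ and $P:=N/K$, and take $\cB$ from Lemma~\ref{lem:good}. For every prime $\ell$ we have $\#E_\ell=2\#E_{\ell-1}$, since $\ell$ divides no denominator in $E_{\ell-1}$. The number of primes in $(K(N),K]$ is $\log N\,(\log_2N)^{o(1)}$, which exceeds $\#\cB$. Therefore
\[
\#E([K]\setminus\cB)\ge2^{-\#\cB}\,\#E_K\ge\#E_{K(N)}\ge N.
\]
The elements of $E_K$ are $O(\log_2N)$, and their denominators are at most $L_K\le\exp((\log N)^3)$. So for some $\mu\ll\log_2N$, all but $O(P/(\log N)^2)$ primes in $(P/\log N,P]$ are $(K,K,\mu)$-good.

Apply Theorem~\ref{thm:transfer} to these good primes. We have $\log Q\sim P$ and $\nu=o(P)$, whence $\log(1/\delta)\sim P$. Also $x_0\ll(\log_2N)^2/\log N$. Since $\eps$ is arbitrary, the first claim follows from~\eqref{equ:subsums}. Finally, the lower bound in~\eqref{equ:count}, with $r-1$ in place of $r$, gives
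\[
K(N)\le\Big(\frac1{\log4}+o(1)\Big)\frac{\log N\,\log_2N}{\log_4N\cdots\log_rN}.
\]
As $\log4>1$, this yields~\eqref{equ:bulk}.
\end{proof}

For Theorem~\ref{thm:sharp} the quantity $x_0$ must be kept small, so we use mostly denominators close to $N$.

\begin{pro}\label{pro:upper}
For every $\eps\in(0,1/10)$ there is $A\ge20$ such that the following holds for large $N$. If $1\le k\le N/\log N$ and
\[
\Lambda:=\log\frac{N}{k\log N\,\log(N/k)}
\]
satisfies $A\le\Lambda\le(\log N)/A$, then $\M_N(k)\le2\exp(-(1-10\eps)k\Lambda)$.
\end{pro}

\begin{proof}
We take $A$ large in terms of $\eps$. Put
\[
P:=k\Lambda^2,\qquad K:=\frac NP=\frac{e^\Lambda}{\Lambda^2}\log N\log\frac Nk,\qquad j:=\Big\lceil\frac{(1+\eps)\log N}{\Lambda}\Big\rceil.
\]
Then
\[
\log N\log_2N\le K\le N/k\le N^{2/A},\qquad\log K\ge\Lambda/2,\qquad A\le j\le(1+2\eps)\frac{\log N}{\Lambda}.
\]
The number $M$ of primes in $((1-\eps)K,K]$ is at least $\eps K/(2\log K)$, so that
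\[
\frac Mj\ge\frac{\eps K\Lambda}{4\log K\log N}\ge\frac{\eps e^\Lambda}{4\Lambda}\ge e^{\Lambda/(1+\eps)}.
\]
Consider the sums of the reciprocals of $j$ distinct primes from this interval. They are all different, so their number is $\binom Mj\ge(M/j)^j\ge N$. Each is at most $(1+2\eps)j/K$ and has denominator at most $K^j\le\exp((\log N)^3)$. Lemma~\ref{lem:good} applies, because $\cB$ contains no prime. It gives $\rho\ll1+j/\log_2N$, and hence $\rho\le\eps j$. Thus the number of $(K,K,(1+3\eps)j/K)$-good primes in $((1-\eps)P,P]$ is at least
\[
\frac{\eps P}{2\log N}\ge\frac{k\Lambda}{\log N}\ge\frac kj.
\]
Let $\cP$ consist of $\nu:=\lfloor(1-6\eps)k/j\rfloor$ of them. Since $K\le N^{1/10}$ and $k\ge N^{9/10}$, in Theorem~\ref{thm:transfer} we have
\[
x_0\le\frac{(1+3\eps)(1-6\eps)}{1-\eps}\cdot\frac kN+\frac{2K^2}N\le\frac kN.
\]
Since $\log P\ge(1-2/A)\log N$, we also have
\[
\log(1/\delta)\ge\nu(\log P-25)-12\log N\ge(1-\eps)\nu\log N\ge(1-10\eps)k\Lambda.
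\]
The claim follows from~\eqref{equ:subsums}.
\end{proof}

The bound in the other direction comes from counting. As in~\cite{BE}, we separate the denominators that have a large prime power factor.

\begin{pro}\label{pro:lower}
Let $\log N\le k\le N/(2\log N)$. Outside a subset of relative measure at most $e^{-k}$, all $\tau\in[H_N-2(k+1)/N,\,H_N-2k/N]$ satisfy
\[
\m_N(\tau)\ge\exp\Big(-k\log\frac{N\log(N/k)}{k\log N}-O(k)\Big).
\]
In particular, the same lower bound holds for $\M_N(k)$.
\end{pro}

\begin{proof}
Let $\cA$ be the set of $n\le N$ divisible by a prime power larger than $k$. For a suitable absolute constant $C\ge1$ we have
\[
\#\cA\le M:=\frac{CN\log(N/k)}{\log N}.
\]
This is trivial for $k<\sqrt N$, and otherwise it follows from Mertens' theorem. Note that $M\ge k+2$.

A subsum of $H_N$ not exceeding $(k+2)/N$ has at most $k+2$ terms. Its terms with denominator in $\cA$ can be chosen in at most $(eM/(k+2))^{k+2}$ ways. Its other terms add up to a multiple of $1/L_k$ in $[0,1)$. Since $k\ge\log N$, we obtain
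\[
Z:=\#\big(E_N\cap[0,(k+2)/N]\big)\le3^k\Big(\frac{eM}{k}\Big)^{k+2}=\exp\Big(k\log\frac Mk+O(k)\Big).
\]
The points $x\in[k/N,(k+1)/N]$ within $e^{-k}/(2NZ)$ of $E_N$ form a set of measure at most $e^{-k}/N$. We conclude by~\eqref{equ:subsums}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Put $\lambda:=\log(N/(k\log N))$. In the range~\eqref{equ:range} we have $\lambda\ge(1+\eps)\log_3N$, and
\[
\log_2(N/k)=\log(\lambda+\log_2N)\le\log_3N+\frac{\lambda}{\log_2N}.
\]
Hence both $\Lambda=\lambda-\log_2(N/k)$ and $\lambda+\log_2(N/k)$ are $\asymp_\eps\lambda$, and both are $\sim\lambda$ if $\lambda/\log_3N\to\infty$. Proposition~\ref{pro:lower} now gives the required lower bounds for $\M_N(k)$. If $k=N^{1-o(1)}$ then $\Lambda=o(\log N)$, and Proposition~\ref{pro:upper} completes the proof of the asymptotic formula.

It remains to show that $\log(1/\M_N(k))\gg_\eps k\lambda$ throughout~\eqref{equ:range}. Let $A$ be the absolute constant that Proposition~\ref{pro:upper} attaches to the value $1/20$. That proposition settles the case $\Lambda\le(\log N)/A$, so we may assume $k\le N^{1-1/A}$.

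If $k\ge N^{1/5}$, put $z=K:=N^{1/(2A)}$ and $P:=N/K$. There are at least $N$ sums of reciprocals of $\lceil4A\rceil$ distinct primes from $(K/2,K]$, and we apply Lemma~\ref{lem:good} to them. If $k<N^{1/5}$, take $K$ and $P$ as in Lemma~\ref{lem:smooth}, and $z:=(\log N)^3$. In both cases $(P/2,P]$ contains $\gg P/\log N$ primes that are $(K,z,C/K)$-good, for an absolute constant $C$. In both cases, too, $k=o(P/\log N)$ and $z^2=o(k)$.

Apply Theorem~\ref{thm:transfer} to $\nu:=\lfloor k/(4C)\rfloor$ of these primes. Then $x_0\le(2C\nu+2z^2)/N\le k/N$ and $\log(1/\delta)\gg k\log N\ge k\lambda$.
\end{proof}

\section{Sums of reciprocals modulo most primes}\label{sec:good}

Here we prove Lemmas~\ref{lem:good} and~\ref{lem:smooth}. If $u$ is a rational with denominator prime to $p$, and $v$ is an integer congruent to $u$ modulo $p$, we put
\[
e_p(u):=e^{2\pi iv/p},\qquad\langle u\rangle_p:=\|v/p\|.
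\]
For a random variable $U$ taking finitely many such rational values, let $c_p(U)$ be the probability that two independent copies of $U$ are congruent modulo $p$. Parseval's identity reads
\begin{equation}\label{equ:parseval}
p\,c_p(U)=\sum_{t=0}^{p-1}\big|\E[e_p(tU)]\big|^2.
\end{equation}
By the Cauchy--Schwarz inequality, the values of $U$ occupy at least $1/c_p(U)$ classes. In particular they occupy at least $(1-1/\log N)p$ classes whenever
\begin{equation}\label{equ:criterion}
\sum_{t=1}^{p-1}\big|\E[e_p(tU)]\big|^2\le\frac1{\log N}.
\end{equation}
The next lemma falls short of~\eqref{equ:criterion} only by a power of $\log N$. Its proof is the counting argument behind Gallagher's larger sieve~\cite{Gal}.

\begin{lem}\label{lem:collision}
Let $U$ take finitely many rational values in $[0,N]$, each with probability at most $1/N$. Suppose that their denominators are at most $\exp((\log N)^3)$ and have no prime factor above $\sqrt N$. If $P\le N$, then
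\[
p\,c_p(U)\le(\log N)^5
\]
for all but $O(P/(\log N)^3)$ primes $p\in(\sqrt N,P]$.
\end{lem}

\begin{proof}
Two independent copies of $U$ are equal with probability at most $1/N$. If they differ, the numerator of their difference is at most $N\exp(2(\log N)^3)$ in absolute value, so it has $O((\log N)^2)$ prime factors above $\sqrt N$. Hence $\sum_{\sqrt N<p\le P}c_p(U)\ll(\log N)^2$, and only $O(P/(\log N)^3)$ terms can exceed $(\log N)^5/P$.
\end{proof}

In the proof of Lemma~\ref{lem:good}, we let $U$ be uniformly distributed on the rationals given in its hypothesis, and we discard the exceptional primes of Lemma~\ref{lem:collision}. Thus
\begin{equation}\label{equ:U}
\sum_{t=1}^{p-1}\big|\E[e_p(tU)]\big|^2\le(\log N)^5.
\end{equation}
It then suffices to find, for all but $O(P/(\log N)^2)$ of the remaining primes, a random variable $V$ with values in $E(\cB)\cap[0,\rho/K]$, independent of $U$, such that $U+V$ satisfies~\eqref{equ:criterion}. We use two constructions, according to the size of $K$.

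\subsection{A bilinear construction}
In this subsection we prove Lemma~\ref{lem:smooth}, and also Lemma~\ref{lem:good} for $\log K\ge(\log_2N)^2$. The following inequalities are classical. Their use for reciprocals goes back to Karatsuba~\cite{Kar}; see also Shparlinski~\cite{Shp}.

\begin{lem}\label{lem:bilinear}
Let $X,Y$ be independent random residues modulo $p$, and let $p\nmid t$. Then
\begin{equation}\label{equ:bil1}
\big|\E[e_p(tXY)]\big|\le\big(p\,c_p(X)\,c_p(Y)\big)^{1/2}.
\end{equation}
If $X_s$ and $Y_s$ are sums of $s$ independent copies of $X$ and of $Y$ respectively, then
\begin{equation}\label{equ:bil2}
\big|\E[e_p(tXY)]\big|^{4s^2}\le\big(p\,c_p(X_s)\,c_p(Y_s)\big)^{1/2}.
\end{equation}
\end{lem}

\begin{proof}
By the Cauchy--Schwarz inequality, the square of the left side of~\eqref{equ:bil1} is at most $c_p(X)\sum_{x\bmod p}|\E[e_p(txY)]|^2=p\,c_p(X)c_p(Y)$.

Let $X^*$ be the difference of two independent copies of $X_s$, and define $Y^*$ likewise. Jensen's inequality gives
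\[
|\E[e_p(tXY)]|^{2s}\le\E[e_p(tXY^*)],\qquad|\E[e_p(tXY^*)]|^{2s}\le\E[e_p(tX^*Y^*)].
\]
Now apply~\eqref{equ:bil1}, noting that $c_p(X^*)\le c_p(X_s)$ and $c_p(Y^*)\le c_p(Y_s)$ by~\eqref{equ:parseval}.
\end{proof}

Independent choices may repeat a denominator. This is harmless, because of the following observation. If $\cA$ is a finite set of odd positive integers and $R\le2^f$, then
\begin{equation}\label{equ:merge}
\frac1{2^fa_1}+\cdots+\frac1{2^fa_R}\in E\big(\{2^ia:a\in\cA,\ 0\le i\le f\}\big)\qquad(a_1,\dots,a_R\in\cA).
\end{equation}
To see this, collect equal terms and expand their multiplicities in base $2$.

For large $y$, fix two disjoint sets $\cL_1(y),\cL_2(y)$ of primes in $(y/2,y]$, each with at least $y/(5\log y)$ elements.

\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
Let $y:=(\log N)^3$ and $s:=\lfloor\log(P/2)/\log y\rfloor$. For $i=1,2$, the products of $s$ distinct primes from $\cL_i(y)$ are at most $P/2$, and there are at least $(\#\cL_i(y)/s)^s\ge P^{2/3-o(1)}$ of them. So there is a set $\cA_i$ of at least $P^{2/3-o(1)}$ such products in an interval $(M_i/2,M_i]$ with $M_i\le P/2$.

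Choose $f$ with $K/2<2^fM_1M_2\le K$, and note that $2^f\ge4$. Let $m:=2^fa_1a_2$, where $a_1\in\cA_1$ and $a_2\in\cA_2$ are uniform and independent. Then $m\in\mathcal{M}(K,y)$ and $m>K/8$. If $p\in(P/2,P]$, the elements of $\cA_i$ are nonzero and distinct modulo $p$. Hence~\eqref{equ:bil1} gives
\[
|\E[e_p(t/m)]|\le P^{-1/6+o(1)}\qquad(p\nmid t).
\]
The sum of four independent copies of $1/m$ therefore satisfies~\eqref{equ:criterion}. By~\eqref{equ:merge}, its values lie in $E(\mathcal{M}(K,y))\cap[0,32/K]$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:good} for $\log K\ge(\log_2N)^2$]
Put
\[
y:=K^{1/3},\qquad s:=\Big\lceil\frac{2\log N}{\log y}\Big\rceil,\qquad R:=\Big\lceil\frac{60s^2\log_2N}{\log N}\Big\rceil\ll1+\frac{\log N}{\log K\,\log_2N}.
\]
Choose $f$ with $K/2<2^fy^2\le K$, so that $2^f>y/2\ge R$. We take $\rho:=8R$ and
\[
\cB:=\{2^i\ell_1\ell_2:0\le i\le f,\ \ell_1\in\cL_1(y),\ \ell_2\in\cL_2(y)\}.
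\]
Let $\ell_1\in\cL_1(y)$ and $\ell_2\in\cL_2(y)$ be uniform and independent, and put $X:=1/\ell_1$ and $Y:=1/\ell_2$.

Since $s<y/2$, the value of $X_s$ determines how many times each prime occurs in it. Hence each value has probability at most
\[
s!\,(\#\cL_1(y))^{-s}\le y^{-s/2}\le1/N,
\]
and its denominator is at most $y^s\le N^3$. The same holds for $Y_s$. By Lemma~\ref{lem:collision} and~\eqref{equ:bil2}, all but $O(P/(\log N)^3)$ primes $p\in(\sqrt N,P]$ satisfy
\[
\big|\E[e_p(tXY)]\big|^{4s^2}\le\frac{(\log N)^5}{\sqrt p}\le N^{-1/5}\qquad(p\nmid t).
\]
Let $V$ be the sum of $R$ independent copies of $2^{-f}XY$. For these primes and $p\nmid t$,
\[
|\E[e_p(tV)]|\le N^{-R/(20s^2)}\le(\log N)^{-3}.
\]
By~\eqref{equ:U}, the variable $U+V$ satisfies~\eqref{equ:criterion}. Finally $V\le8R/K$, and $V\in E(\cB)$ by~\eqref{equ:merge}.
\end{proof}

\subsection{A construction with very small denominators}
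Suppose now that
\[
\log N\,(\log_2N)^{3/4}\le K<\exp((\log_2N)^2).
\]
Put $y:=5\log N$ and $\eta:=1/(100\sqrt y)$, and let $n$ be the least integer with $y^n>N^2$. Since $2n\sim4\log N/\log y$, we can fix a set $\cL$ of $2n$ primes in $(y,2y]$. The next lemma rests on the spacing of Farey fractions, as does the large sieve.

\begin{lem}\label{lem:farey}
All but at most $5^{-n}N\sqrt y$ primes $p\in(\sqrt N,N]$ have the following property. For every $t$ with $p\nmid t$, at least $n$ primes $\ell\in\cL$ satisfy $\langle t/\ell\rangle_p>\eta$.
\end{lem}

\begin{proof}
If $p$ is an exception, there are $t$ with $p\nmid t$ and a set $\cL'\subseteq\cL$ of $n$ primes such that $\langle t/\ell\rangle_p\le\eta$ for all $\ell\in\cL'$. There are at most $4^n$ choices for $\cL'$. Fix one, and let $\Pi>N^2$ be the product of its elements.

Choose $b\in[p-1]$ with $b\Pi\equiv t\pmod p$, and put $\xi:=b\Pi/p\in(0,\Pi)$. For $\ell\in\cL'$ we have $\|\xi/\ell\|=\langle t/\ell\rangle_p\le\eta$. So $\lfloor\xi\rfloor$ lies in one of at most $4\eta y+2\le\sqrt y/20$ classes modulo $\ell$, and these classes depend only on $\ell$. By the Chinese Remainder Theorem, $\lfloor\xi\rfloor$ has at most $(\sqrt y/20)^n$ possible values.

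Fractions $b/p$ belonging to different primes $p\le N$ are at least $N^{-2}>1/\Pi$ apart, so they give different values of $\lfloor\xi\rfloor$. The number of exceptions is therefore at most $4^n(\sqrt y/20)^n=5^{-n}y^{n/2}\le5^{-n}N\sqrt y$.
\end{proof}

The distance $\eta$ is slightly too small for our purpose. We enlarge it by allowing a small extra factor in the denominators.

\begin{lem}\label{lem:lift}
Let $W$ be a positive integer, $0<\beta<1/(2W)$ and $\theta\in\R$. If $\|\theta L_W/w\|\le\beta$ for every $w\in[W]$, then $\|\theta\|\le\beta/L_W$.
\end{lem}

\begin{proof}
Write $\theta L_W/w\equiv\alpha_w\pmod1$ with $|\alpha_w|\le\beta$. Then $w\alpha_w-\alpha_1$ is an integer of absolute value less than $1$, so $\alpha_w=\alpha_1/w$. The integers $L_W/w$ have no common prime factor, so $\sum_wc_wL_W/w=1$ for some integers $c_w$. Hence $\theta\equiv\sum_wc_w\alpha_1/w=\alpha_1/L_W\pmod1$.
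\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:good} for $\log K<(\log_2N)^2$]
Put $W:=\lfloor\sqrt{\log_2N}\rfloor$. Since $K\ge4yW$, there is $f\ge1$ with $K/2<2^{f+1}yW\le K$. Let
\[
\cB:=\{2^f\ell w:\ell\in\cL,\ w\in[W]\}.
\]
This set consists of $2nW\asymp\log N/\sqrt{\log_2N}$ composite integers, all in $(K/(4W),K]$. Since $n\asymp\log N/\log_2N$ and $N=PK$, there are $O(P/(\log N)^2)$ exceptional primes in Lemma~\ref{lem:farey}. We discard them.

Let $p\nmid t$. Lemma~\ref{lem:farey}, applied to the residue $t/(2^fL_W)$, gives at least $n$ primes $\ell\in\cL$ with $\langle t/(2^fL_W\ell)\rangle_p>\eta$. Put $\beta:=\eta L_W$, so that $\beta\le3^W\eta<1/(2W)$. For each of these $\ell$, Lemma~\ref{lem:lift} provides $w\in[W]$ with $\langle t/(2^f\ell w)\rangle_p>\beta$. As $\cos^2(\pi\theta)\le1-4\|\theta\|^2$, we deduce that
\begin{equation}\label{equ:gap}
\frac1{\#\cB}\sum_{m\in\cB}\cos^2\big(\pi\langle t/m\rangle_p\big)\le1-\gamma,\qquad\gamma:=\frac{2\beta^2}{W}\gg\frac{4^W}{W\log N}.
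\end{equation}
Put $R:=\lceil6\gamma^{-1}\log_2N\rceil$. Since $4^W$ grows faster than every power of $\log_2N$, we have $R\le\log N/(\log_2N)^4\le\#\cB$.

By Maclaurin's inequality, the mean of the products of $R$ distinct members of a family of nonnegative numbers is at most the $R$th power of the mean of the family. Hence, by~\eqref{equ:U} and~\eqref{equ:gap}, the average of
\[
\sum_{t=1}^{p-1}\big|\E[e_p(tU)]\big|^2\prod_{m\in\cB'}\cos^2\big(\pi\langle t/m\rangle_p\big)
\]
over the $R$-element subsets $\cB'\subseteq\cB$ is at most $(\log N)^5e^{-\gamma R}\le1/\log N$. Fix a subset $\cB'$, depending on $p$, for which this sum is at most $1/\log N$.

Let $V$ be the sum of the reciprocals of a uniformly random subset of $\cB'$. Then $|\E[e_p(tV)]|^2$ is the product in the last display, so $U+V$ satisfies~\eqref{equ:criterion}. Moreover $V\in E(\cB)\cap[0,\rho/K]$, where
\[
\rho:=4WR\ll\frac{\log N}{(\log_2N)^3}\le\frac{\log N}{\log K\,\log_2N}.\qedhere
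\]
\end{proof}

\end{document}
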